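\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\BC{\mathbb C}\def\BZ{\mathbb Z}
\def\cF{\mathcal F}\def\cA{\mathcal A}\def\cP{\mathcal P}
\def\cM{\widehat{\mathcal M}}
\def\G{\Gamma}\def\ot{\otimes}
\def\PM{\operatorname{PerfMatch}}
\def\diag{\operatorname{diag}}
\def\mat#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Lower bounds for holographic algorithms]{Lower bounds for holographic algorithms without complexity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A holographic algorithm solves a planar counting problem by replacing each vertex with a matchgate and evaluating a Pfaffian. Valiant asked whether some unnoticed choice of matchgates might solve a $\#\mathbf P$-hard problem. In this article we prove, with no complexity assumption, that this does not happen for any of the problems that are $\#\mathbf P$-hard in the Cai--Fu classification of planar Boolean constraint satisfaction with complex weights. The matchgates may have any size and weights in any commutative ring. They may depend on the size $n$ of the instance and on a neighborhood of radius proportional to $n$, and any number of Pfaffians and determinants may be combined in any way. For each such problem we construct pairs of instances that have different answers, but on which all of these Pfaffians and determinants agree. The instances come from two isospectral $11$-sheeted covers of the sphere. We also treat the problem of counting all matchings.
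\end{abstract}
\maketitle

\section{Introduction}

The \emph{holographic algorithms} of L.~Valiant \cite{V08,V06} count the solutions of certain planar problems in polynomial time, although the problems look much like $\#\mathbf P$-hard ones. Valiant observed that the search for such algorithms produces an infinite list of polynomial systems, and that a solution to any one of them would put $\#\mathbf P$ in polynomial time. He asked for an explanation of why no such ``freak'' solution exists.

We recall the construction. An instance is a plane graph $\G$, and the answer is a sum of products $Z(\G)$. Each vertex is replaced by a weighted graph fragment called a \emph{matchgate}. This gives a plane graph $\Omega(\G)$, and for a successful choice of fragments
\begin{equation}\label{hol}
Z(\G)=c\cdot\PM(\Omega(\G)),
\end{equation}
where $c$ is easy to compute and $\PM$ is the weighted sum of perfect matchings. The right hand side is a Pfaffian \cite{Kas}. Usually \eqref{hol} is proved by a change of basis on the edges. Landsberg, Morton and Norine \cite{LMN} recast the method as a pairing of two vectors of sub-Pfaffians. They pointed out that the basis could vary from edge to edge or involve several edges at once, and that other pairings, such as that of two vectors of minors, are equally fast. One may also use larger bases, work modulo a prime, or interpolate among many Pfaffians.

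Three kinds of negative results are known. First, there are dichotomy theorems \cite{CF,CFGW}. They show that the problems not already known to be easy are $\#\mathbf P$-hard, so they exclude further algorithms only if one assumes that $\#\mathbf P$-hard problems are hard. Second, there are collapse theorems \cite{CL,Chen,Xia}, which show under rank hypotheses that large bases can be replaced by small ones. These concern a single identity \eqref{hol} that comes from a linear change of basis, and collapse can fail \cite{LM}. Third, there are arguments that count parameters or subfunctions. Valiant's bound for elementary reductions \cite{V18} is the closest to our result; see also \cite{HJ}. Such arguments say nothing once the gadgets, or the number of Pfaffians, are large enough. In a different direction, symmetry has been used to prove lower bounds for the permanent \cite{LR,DW}.

In this article we prove an unconditional bound that has no restriction on the size or number of Pfaffians. Let $\cF$ be any set of complex-valued Boolean constraints outside the three tractable classes of Cai and Fu \cite{CF}. We construct connected planar instances $\G_1,\G_2$ of the same, arbitrarily large, size $n$ with
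\begin{equation}\label{ours}
Z(\G_1)\neq Z(\G_2),\qquad\text{but}\qquad \PM(\Omega(\G_1))=\PM(\Omega(\G_2))
\end{equation}
for \emph{every} construction $\Omega$ that chooses the matchgate at a vertex by inspecting its neighborhood of radius $\epsilon n$. Every locally defined determinant agrees on them as well. The precise statement is Theorem \ref{main}. It covers, for example, counting independent sets in planar graphs. Locality cannot be dropped, since a construction that sees the whole instance can use $Z(\G)$ as an edge weight. In particular, the theorem does not separate $\mathbf P$ from $\#\mathbf P$.

The proof has two parts. The first adapts Sunada's construction of isospectral manifolds \cite{Sun}, in the transplantation form of \cite{BCDS}. We need covers of the sphere that are again spheres, so that planarity is kept. We also need odd branching orders, so that Kasteleyn's signs lift. (Covers were used against local algorithms in \cite{Ang}, and to factor dimer partition functions in \cite{CK}.) The second part shows that the gadgets of $\cF$ are Zariski dense among all functions invariant under complementing the variables, and therefore can tell the covers apart. We use the three classes of \cite{CF}, and borrow the division by parity and the induction on arity from \cite{CF,CLX}, but we use no hardness theorem. Spinors are needed for only one step, which is placed in the Appendix (\S\ref{spin}).

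\section{Counting problems and gadgets}\label{gad}

A \emph{signature} is a function $f:\{0,1\}^d\to\BC$. Fix a set $\cF$ of signatures. An \emph{instance} $\G$ is a bipartite graph of variables and clauses, drawn in the oriented sphere. Each clause $c$ carries a signature $f_c\in\cF$, whose arguments are its edges, read counterclockwise from a marked edge. The problem is to compute
\[
Z(\G)=\sum_{x}\prod_c f_c(x|_c),
\]
where $x$ runs over the Boolean assignments to the variables. The \emph{size} of $\G$ is its number of vertices and edges.

Let $H=\mat111{-1}$ and $\hat f=H^{\ot d}f$. The three classes are as follows.
\begin{itemize}
\item $\cA$ consists of the \emph{affine} signatures $\lambda\,\chi(x)\,i^{q(x)}$. Here $\chi$ is the indicator function of an affine subspace over $\BZ/2$, and $q$ is an integer quadratic polynomial with even cross terms.
\item $\cP$ consists of the products of unary functions, equalities and disequalities.
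\item $\cM$ consists of those $f$ for which $\hat f$ is the signature of a matchgate.
\end{itemize}
Cai and Fu \cite{CF} proved, for algebraic weights, that $Z$ is computable in polynomial time if $\cF$ lies in one of these classes, and is $\#\mathbf P$-hard otherwise.

A \emph{gadget} is an instance drawn in a disc, with $d$ boundary points joined to variables by noncrossing wires. Several points may be joined to the same variable. Its signature at $(x_1,\dots,x_d)$ is the sum above, restricted to the assignments that give the $j$-th wire the value $x_j$.

\begin{definition}
A function of $d$ variables is \emph{available} if it lies in the Zariski closure of the set of scalar multiples of signatures of gadgets.
\end{definition}

Substitution of gadgets for clauses is multilinear in their signatures. Hence a gadget built from available functions has an available signature. In particular we may sum out a variable, identify two cyclically adjacent variables, and apply an available $2\times2$ matrix to a variable. We may also multiply by an available function of one variable, or of two adjacent variables.

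Available $2\times 2$ matrices are closed under transposition, products and entrywise products $M\circ M'$. A closed subsemigroup of an algebraic group is a subgroup. So, by taking entrywise powers of an available vector or $2\times2$ matrix, we may invert its nonzero entries or replace them all by $1$.

Write $\bar x$ for the complement of $x$. Call $f$ \emph{even} if $f(\bar x)=f(x)$ and \emph{odd} if $f(\bar x)=-f(x)$.

\begin{theorem}\label{dense}
If $\cF$ is contained in none of $\cA,\cP,\cM$, then every even function is available.
\end{theorem}

This follows from Propositions \ref{couplings} and \ref{spinprop} below.

\section{Local rules}

We allow an algorithm to break ties, so instances come with a linear order on their vertices and edges. The \emph{$r$-neighborhood} of a vertex $v$ is formed by the edges that have an endpoint within distance $r$ of $v$. It retains its center, signatures, marked edges, cyclic orders and linear order. Its \emph{type} is its isomorphism class.

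\begin{definition}
A \emph{rule of radius $r$} over a commutative ring is one of the following.
\begin{enumerate}
\item To each vertex it assigns a matchgate, that is, an edge-weighted plane graph in a disc. The matchgate has a bundle of dangling edges for each edge at the vertex, and depends only on the type of the $r$-neighborhood. Joining the bundles along the edges of $\G$ gives a plane graph $\Omega(\G)$. The \emph{value} of the rule is $\PM(\Omega(\G))$.
\item To each pair $v,w$ at distance at most $r$ it assigns a matrix, depending only on the type of the $r$-neighborhood of $v$ with $w$ marked. These are the blocks of a square matrix, with square diagonal blocks and with all other blocks zero. The \emph{value} of the rule is its determinant.
\end{enumerate}
If the sizes of the bundles or blocks do not fit together, the value is $0$.
\end{definition}

\begin{definition}
A \emph{local Pfaffian algorithm} of radius $r=r(n)$ is told the size $n$ of the instance and the number of $r$-neighborhoods of each type. It then asks for the values of any number of rules of radius $r$, over any rings and possibly adaptively. Its output is an arbitrary function of what it has learned.
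\end{definition}

There is no bound on time or on the size of a rule. No basis appears in the definition, because a basis only serves to prove that the output is correct. A holographic algorithm in the sense of \cite{V08}, with a fixed generator or recognizer for each kind of vertex, has radius $0$ whatever the size of its basis. In particular every $\cF\subset\cM$ has such an algorithm. The Pfaffian of \cite{LMN} computes the same number as such a rule. The determinant that counts rooted spanning forests in \cite{LMN} is the value of a rule of the second kind.

\section{Instances that Pfaffians do not distinguish}

\subsection{Two covers of the sphere}
For $j\in\BZ/11$ let $C_j=j+\{2,6,7,8,10\}$. These are the blocks of the Paley biplane: any two of them share two points. The incidence matrix $N$ therefore satisfies $NN^{\top}=3I+2J$, where $J$ is the all-ones matrix, and so $N$ is invertible over $\mathbb Q$. Consider the permutations
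\begin{align*}
a_1&=(0\;1\;2)(3\;5\;10)(6\;8\;9), & b_1&=(0\;6\;4)(1\;3\;2)(7\;10\;9),\\
a_2&=(0\;1\;10)(2\;7\;9)(3\;4\;6), & b_2&=(0\;2\;1)(3\;10\;8)(4\;7\;5).
\end{align*}
One checks that $a_1C_j=C_{a_2(j)}$ and $b_1C_j=C_{b_2(j)}$ for all $j$. Applying the right factor first,
\[
a_1b_1=(0\;8\;9\;7\;3)(1\;5\;10\;6\;4),\qquad a_2b_2=(0\;7\;5\;6\;3)(2\;10\;8\;4\;9).
\]
These are the two classical actions of $PSL_2(11)$ on eleven letters, although we do not need this fact.

Choose three \emph{branch points} on the equator of $S^2$. The fundamental group $\pi$ of their complement is free on loops $a,b$ around two of them, and $ab$ goes around the third. For $\nu=1,2$ let $\rho_\nu$ be the permutation representation $a\mapsto a_\nu$, $b\mapsto b_\nu$. Let $\phi_\nu:\Sigma_\nu\to S^2$ be the branched cover with monodromy $\rho_\nu$.

\begin{lemma}\label{covers}
Both $\Sigma_\nu$ are spheres, all branching orders are odd, and the two covers are not isomorphic. For any finite family of square matrices $A_g$, $g\in\pi$, of one size over a commutative ring,
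\begin{equation}\label{transplant}
\det\sum_g A_g\ot\rho_1(g)=\det\sum_g A_g\ot\rho_2(g).
\end{equation}
\end{lemma}

\begin{proof}
Both actions are transitive. The permutations $a_\nu,b_\nu,a_\nu b_\nu$ have $5,5,3$ cycles, all of odd length. So $\Sigma_\nu$ is connected, with Euler characteristic $22-(6+6+8)=2$.

An isomorphism would send the fixed point $2$ of $a_1b_1$ to the fixed point $1$ of $a_2b_2$. It would then send $b_1a_1(2)=6$, which is moved by $a_1$, to $b_2a_2(1)=8$, which is fixed by $a_2$. This is impossible.

The matrix $N$ intertwines $\rho_1$ and $\rho_2$. If the entries of the $A_g$ are indeterminates, the two matrices in \eqref{transplant} are therefore conjugate over $\mathbb Q$. So \eqref{transplant} is an identity of polynomials with integer coefficients, and holds in every commutative ring.
\end{proof}

\subsection{Lifting matchgates}
If a graph $B$ is drawn in $S^2$ away from the branch points, its \emph{lifts} $B_\nu=\phi_\nu^{-1}(B)$ are plane graphs. They inherit any weights or signatures that $B$ has. Number the lifts of each vertex by choosing a path to it from the base point. The lifts of a path between two vertices are then described by $\rho_\nu(g)$, for an element $g\in\pi$ that does not depend on $\nu$.

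\begin{proposition}\label{pm}
For every such graph $B$ with edge weights in a commutative ring, $\PM(B_1)=\PM(B_2)$.
\end{proposition}

\begin{proof}
We may delete loops and take the weights to be indeterminates. If $B$ is empty there is nothing to prove. If it has an odd number of vertices, both sides vanish. Otherwise, add edges of weight zero until $B$ is connected and the branch points lie in different faces. The preimage of each face is then a union of discs, so $B_\nu$ is connected.

We use Kasteleyn's theorem \cite{Kas}, in the form given in \cite{CR}. A connected graph in the sphere with an even number of vertices has an orientation in which the boundary of every face has an odd number of clockwise edges. For any such orientation, the skew-symmetric weighted adjacency matrix has determinant $\PM^2$.

Choose such an orientation of $B$ and lift it. The boundary of a face of $B_\nu$ winds an odd number of times around the boundary of a face of $B$. So the lifted orientation has the same property. Its matrix is $\sum_gA_g\ot\rho_\nu(g)$, with the $A_g$ independent of $\nu$. By \eqref{transplant}, $\PM(B_1)^2=\PM(B_2)^2$. Both $\PM(B_\nu)$ are polynomials with nonnegative coefficients, so they are equal.
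\end{proof}

\subsection{Separating the lifts}
We now combine Proposition \ref{pm} with Theorem \ref{dense}.

\begin{theorem}\label{main}
Let $\cF$ be a set of signatures contained in none of $\cA,\cP,\cM$. There is an $\epsilon>0$ such that, for infinitely many $n$, there are connected ordered instances $\G_1,\G_2$ of size $n$ with the following properties.
\begin{enumerate}
\item $Z(\G_1)\ne Z(\G_2)$.
\item For $r\le\epsilon n$, they have the same number of $r$-neighborhoods of each type, and every rule of radius $r$ has the same value on both.
\end{enumerate}
Hence no local Pfaffian algorithm of radius at most $\epsilon n$ computes $Z$. In particular, a set contained in neither $\cA$ nor $\cP$ has a local Pfaffian algorithm of radius $o(n)$ if and only if it is contained in $\cM$.
\end{theorem}

\begin{proof}
The branch points cut the equator into three arcs. Place seven variables on each arc. Place a function $T$ of these $21$ variables in the northern hemisphere, and a function $T'$ in the southern one. Let $\Delta(T,T')$ be the difference between the values of $Z$ on the two lifts of this network. It is a bihomogeneous polynomial in $T$ and $T'$.

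\emph{$\Delta$ is nonzero on a pair of even functions.} Join the poles by three edges, one across each arc. Let $D_1,D_2$ be the lifts of this graph, with vertices colored north or south and edges colored by their arcs. They are connected and have $33$ edges each. A color-preserving map $D_2\to D_1$ would be a covering of degree one, and would give an isomorphism of the two covers. So there is none.

Label the edges of $D_1$ by distinct strings in $\{0,1\}^6$. Say that $(x_0,\dots,x_6)$ \emph{encodes} the string $(x_1+x_0,\dots,x_6+x_0)$. Let $T$ equal $1$ if the three groups of variables encode, in the order of their colors, the three edges at some north vertex of $D_1$, and $0$ otherwise. Define $T'$ in the same way with south vertices. Both functions are even. The value of $Z$ on the $\nu$-th lift is $2^{33}$ times the number of color-preserving maps $D_\nu\to D_1$. Hence $\Delta(T,T')>0$.

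By Theorem \ref{dense}, there are actual gadgets $G,G'$ whose signatures satisfy $\Delta\ne0$. For the same reason there is a gadget $E$ with two wires whose signature is an invertible, non-diagonal matrix. Its wires end on different variables.

\emph{Lengthening the wires.} Put $G$ and $G'$ in the two hemispheres, and replace each of the $21$ connections by a chain of $k$ copies of $E$. This gives an instance of size $O(k)$ in which $G$ and $G'$ are at distance at least $k$. Let $\Delta_k$ be the difference between the values of its lifts. It is a fixed linear function of the $k$-th power of an invertible matrix, namely a tensor power of the signature of $E$. So $\Delta_k$ satisfies a linear recurrence that can be run backwards. Since $\Delta_0\neq0$, we have $\Delta_k\ne0$ for infinitely many $k$.

For such a $k$, choose a connected component $\G$ of the instance whose lifts $\G_1,\G_2$ have different values. Suppose two branch points lay in one face of $\G$. Then $\G$ would lie in an annulus around the third. The covers are isomorphic over this annulus, because corresponding permutations have the same cycle type, and so the values would agree. Hence the branch points lie in three different faces, and $\G_1,\G_2$ are connected. Their common size $n$ is at least $k$ and is $O(k)$. Choose $\epsilon$ so that $r\le\epsilon n$ implies $2r+2<k$ for all large $k$.

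\emph{The rules agree.} Order $\G$ arbitrarily. Order the vertices and edges of $\G_\nu$ according to their images in $\G$, breaking ties in any way. An $r$-neighborhood in $\G$ cannot meet both $G$ and $G'$, so it lies in a disc without branch points. Thus every $r$-neighborhood of $\G_\nu$ maps isomorphically, order included, onto one of $\G$. This proves the claim about types.

It follows that a rule of the first kind gives $\Omega(\G_\nu)=\Omega(\G)_\nu$, where $\Omega(\G)$ is drawn close to $\G$. Proposition \ref{pm} applies. A rule of the second kind gives the matrix $\sum_gA_g\ot\rho_\nu(g)$, where the block of $v,w$ is placed in the $A_g$ that corresponds to a shortest path from $v$ to $w$. Now \eqref{transplant} applies. If sizes fail to fit together, they fail on both lifts. So an algorithm receives the same answers, and makes the same queries, on $\G_1$ and $\G_2$.
\end{proof}

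\begin{example}
The clause ``not all equal'' on three variables lies in $\cM$; it is the main example of \cite{LMN}. So the two lifts of any planar formula made of such clauses have equally many solutions. On four variables, $\hat f$ equals $14$ on the empty set and $-2$ on the other even sets. The Pfaffian relation would require $14\cdot(-2)=4-4+4$, so $f\notin\cM$. The support has $14$ elements, so $f$ is in neither $\cA$ nor $\cP$, and Theorem \ref{main} applies. It also applies to the clause $\neg(x\wedge y)$, which counts independent sets.
\end{example}

\begin{remark}
Suppose that $\cF$ is integer-valued. If a prime $p$ divides neither $\Delta_0$ nor the determinant of the signature of $E$, then $\Delta_k\equiv\Delta_0\not\equiv0\pmod p$ for infinitely many $k$. So for all but finitely many $p$, no local Pfaffian algorithm of radius $o(n)$ computes $Z$ modulo $p$ either.
\end{remark}

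\section{Beyond satisfiability}

Proposition \ref{pm} does not refer to Boolean variables or to a basis. It gives an algebraic test for any planar graph parameter: if the parameter has a holographic algorithm of radius $0$, it takes equal values on the two lifts of every graph. Here is a problem, outside the setting of \S\ref{gad}, that fails the test.

\begin{example}
Consider counting all matchings of a planar multigraph, which is $\#\mathbf P$-hard \cite{Jer}. A gadget is now a graph with dangling edges. Its signature counts the matchings that use a prescribed set of these edges, and availability is defined as before.

A vertex with $m$ pendant neighbors has value $m+1$ on the zero string, $1$ on strings of weight one, and $0$ elsewhere. Passing to the closure, $m+1$ may be replaced by any $\lambda\in\BC$. With one dangling edge this gives all unary functions. With two it gives the matrices $\mat\lambda110$, and hence, by products and closure, all $2\times2$ matrices. With $\lambda=0$ it gives the vertices of a perfect matching, and hence all matchgates.

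One matchgate signature is the indicator function of the even-weight strings of length three. Applying $H$ to its edges gives the equality of three variables. We therefore have variables in the sense of \S\ref{gad} and all binary functions. By Lemma \ref{univ}, every function is available. The proof of Theorem \ref{main} now applies, with a vertex of degree two as $E$. So for some $\epsilon>0$, no local Pfaffian algorithm of radius $\epsilon n$ counts matchings.
\end{example}

\section{Producing couplings}\label{coup}

Put $u_s=(1,s)$ and $u_\infty=(0,1)$. A \emph{coupling} is one of the matrices $E_t=\mat1tt1$ or $E_\infty=\mat0110$. Both $u_t$ and $E_t$ are affine exactly when $t\in O=\{0,\infty,\pm1,\pm i\}$.

\begin{proposition}\label{couplings}
If $\cF$ is contained in neither $\cA$ nor $\cP$, then every coupling is available.
\end{proposition}

Suppose $E_t$ is available for some $t\notin O$. Its entrywise powers give infinitely many couplings unless $t$ is a root of unity. Its matrix powers do so unless $(1-t)/(1+t)$ is a root of unity. If both are roots of unity, then $|t|=1$ and $|1-t|=|1+t|$, so $t=\pm i$. Hence infinitely many couplings are available, and by closure all are.

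\emph{For the rest of this section we assume that $E_t$ is available only for $t\in O$.} Lemmas \ref{prod} and \ref{aff} then give $\cF\subset\cP$ or $\cF\subset\cA$, which proves the proposition.

\subsection{Binary functions}

\begin{lemma}\label{bin}
If an available invertible matrix $M$ has at least three nonzero entries, then $M$ is affine, and so is every available unary function.
\end{lemma}

\begin{proof}
Let $\mat abcd$ be any available matrix with no zero entry. Its diagonal $(a,d)$ is available. Take the entrywise product of the matrix with its transpose, and multiply by $(1/a,1/d)$ in each variable. This gives $E_{bc/ad}$. So the \emph{ratio} $ad/bc$ is a fourth root of unity.

No available matrix has exactly one zero entry. Otherwise its $0/1$ pattern $M_0$ is available, and $M_0M_0^\top$ has ratio $2$. After scaling, therefore,
\[
M=\begin{pmatrix}1&\beta\\ \gamma&\tau\beta\gamma\end{pmatrix},\qquad \tau\in\{-1,\pm i\}.
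\]

If $u_s$ is available and $s\ne0,\infty$, then $s$ is a root of unity. Otherwise all unary functions are available. We could then rescale $M$ or $M\circ M$ to $H$, and the matrices $H\diag(1,s')H$ would give all couplings.

The fourth and eighth entrywise powers of $M$ have rank one. Summing out a variable in one of them gives a nonzero multiple of $u_{\gamma^4}$ or $u_{\gamma^8}$. So $|\gamma|=1$, and likewise $|\beta|=1$. Next, $Mu_1=(1+\beta,\gamma(1+\tau\beta))$ is available. So either one of its entries vanishes, or $|1+\beta|=|1+\tau\beta|$.

Suppose $\tau=\pm i$. Passing to the entrywise cube if necessary, we may assume $\tau=i$. Then $\beta\in\{-1,i,\pm e^{-i\pi/4}\}$, and
\[
MM^\top=\begin{pmatrix}1+\beta^2&\gamma(1+i\beta^2)\\ \gamma(1+i\beta^2)&\gamma^2(1-\beta^2)\end{pmatrix}.
\]
This has exactly one zero entry if $\beta^2=\pm1$, and ratio $1/2$ if $\beta^2=-i$. Both are impossible.

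Hence $\tau=-1$, and then $\beta^4=1$. By transposition $\gamma^4=1$, so $M$ is affine. If $u_s$ is available with $s\neq0,\infty$, the same conclusion for $M\diag(1,s)$ gives $s^4=1$.
\end{proof}

\subsection{Product signatures}

\begin{lemma}\label{prod}
If some available unary function is not affine, then every available function lies in $\cP$.
\end{lemma}

\begin{proof}
By Lemma \ref{bin}, every available invertible matrix is diagonal or antidiagonal. Let $U$ be the set of $s$ for which $u_s$ is available. Then $U\setminus\{0,\infty\}$ is a multiplicative group not contained in $O$. So either $|U|\geq5$, or $U$ consists of the group $\mu_3$ of cube roots of unity and at most one of $0,\infty$.

Let $f\ne0$ be available, and choose two of its variables $x,y$. Contract each other variable $x_j$ with $u_{s_j}$. This gives a matrix $M(s)$ whose entries have degree at most one in each $s_j$. It is available when all $s_j\in U$. Call $x,y$ \emph{linked} if $\det M(s)$ is not identically zero. We claim that if they are linked, then $x+y$ is constant on the support of $f$.

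Suppose $|U|\ge5$. The product of $\det M$, a diagonal entry and an off-diagonal entry has degree at most four in each $s_j$. It vanishes whenever all $s_j\in U$ (use homogeneous coordinates for $\infty$). So it vanishes identically, and the claim follows.

In the remaining case we may assume $\mu_3\subset U\subset\mu_3\cup\{0\}$, after complementing all variables if necessary. By a \emph{line} in a power of $\mu_3$ we mean three points that differ in one coordinate. For $s\in\mu_3$, contraction with $u_s$ kills no nonzero available unary function. So if the full contraction of an available function vanishes at one point of the grid, it vanishes on every line through that point, and hence everywhere. Therefore:
\begin{equation}\label{nonvan}
\text{contraction with $u_s$, $s\in\mu_3$, kills no nonzero available function.}
\end{equation}

Since $\det M$ has degree at most two in each $s_j$, it is nonzero at some point of the grid. If $M$ is antidiagonal there, then $E_\infty$ is available and we complement $y$. So we may assume that the set $\Lambda$ of grid points where $M$ is diagonal and invertible is nonempty.

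Take a line through a point of $\Lambda$, and let $M_1$ be the matrix at that point. After scaling, the three matrices on the line satisfy $M_1=M_2+M_3$. They are contractions of one available ternary function. Identify $x$ with $y$ in that function and apply \eqref{nonvan}. This shows that $M_2$ and $M_3$ have nonzero diagonals.

Suppose they are not diagonal. Then both have rank one, and by \eqref{nonvan} their factors are available. Thus
\[
M_2=c\,u_\alpha\ot u_{\alpha'},\qquad M_3=c'u_\beta\ot u_{\beta'},\qquad \alpha,\alpha',\beta,\beta'\in U.
\]
The off-diagonal entries cancel, so $c\alpha=-c'\beta$ and $c\alpha'=-c'\beta'$. Since $M_1$ is invertible, $\alpha\ne\beta$ and $\alpha'\ne\beta'$, and so all four numbers are nonzero. Then $M_1=c(1-\alpha/\beta)\diag(1,-\alpha\beta')$. This is impossible, because $-\alpha\beta'\notin U$.

So $M_2$ and $M_3$ are diagonal. One of them has a nonzero lower right entry, and it is invertible because $\infty\notin U$. Hence every line that meets $\Lambda$ meets it at least twice. By induction on the number of coordinates, a polynomial of degree at most one in each $s_j$ that vanishes on such a set is zero. So $M(s)$ is always diagonal, and the claim is proved.

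Finally, let $\varphi(s)=\sum_xf(x)\prod_j s_j^{x_j}$. The variables $x_j,x_l$ are unlinked exactly when $\partial_j\partial_l\log\varphi=0$. So $f$ is a product of functions on the connected components of the graph of linked pairs. By the claim, each factor is supported on two complementary strings. Hence $f\in\cP$.
\end{proof}

\subsection{Affine signatures}
\emph{From now on we also assume that every available unary function is affine.} Then every available binary function is affine. This follows from Lemma \ref{bin} if the matrix is invertible with three or four nonzero entries. For a diagonal or antidiagonal matrix, sum out a variable. For a matrix $u\ot u'$ of rank one, $u$ is affine by summing out the second variable, or, if $u'$ is a multiple of $u_{-1}$, by identifying the variables. The same holds for $u'$.

Let $X_j$ be the operator that complements $x_j$. Let $Z_j$ be multiplication by $(-1)^{x_j}$, and let $Y_j=iX_jZ_j$. A \emph{Pauli operator} is a Hermitian product of these, up to a scalar, with square one. A \emph{Clifford map} is a unitary that normalizes the group they generate.

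We use the following standard facts \cite{DD,CGW}. The affine functions are the multiples of the images of $\delta_0$ under Clifford maps. They are preserved by $1+S$ for every Pauli operator $S$. Any two anticommuting Pauli operators are conjugate by a Clifford map to $Z_1,X_1$. Note also that the support of a nonzero affine function has size a power of two, and that its nonzero values have equal modulus.

\begin{lemma}\label{par}
Either every available function is even or odd, or $u_s$ is available for some $s\in\{0,\infty,\pm i\}$.
\end{lemma}

\begin{proof}
Let $f$ be available, with nonzero even and odd parts, and with the least possible number $d$ of variables. We must show that $d=1$. Suppose $d\ge2$.

Summing out $x_j$ and identifying $x_j$ with $x_{j+1}$ amount to applying $1+X_j$ and $1+Z_jZ_{j+1}$. Both preserve parity, so by minimality each kills one of the two parts. If $P$ and $Q$ anticommute, then $1+P$ and $1+Q$ have no common kernel. Hence all the summations kill one part, and all the identifications kill the other. That is,
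\[
f=c\,(-1)^{x_1+\dots+x_d}+g,
\]
where $c\ne0$ and $g\ne0$ is supported on the two cyclically alternating strings. In particular $d$ is even and $g$ is odd.

If $d=2$, then after scaling $f=\mat c{1-c}{-1-c}c$, which is not affine. If $d\geq4$, summing out $x_3,\dots,x_d$ gives an invertible antidiagonal matrix, so $E_\infty$ is available. Now complement $x_1$ and identify it with $x_2$. Both parts survive, contradicting minimality.
\end{proof}

\begin{lemma}\label{aff}
Every available function is affine.
\end{lemma}

\begin{proof}
By Lemma \ref{par}, and after complementing all variables if necessary, we are in one of three situations. In each we name \emph{basic} operators of two kinds, and say when a kind is \emph{signed}.
\begin{enumerate}
\item[(a)] $u_i$ is available, and hence so are $u_{-1}$ and $u_{-i}$. The kinds are $X_j$ and $Y_j$, and both are signed.
\item[(b)] $u_0$ is available and $u_{\pm i}$ are not. The first kind is $X_j$, signed if $u_{-1}$ is available. The second is $Z_j$, signed if $u_\infty$ is available.
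\item[(c)] Every available function is even or odd. The first kind is $X_j$, signed if $E_{-1}$ is available. The second is $Z_jZ_{j+1}$, with cyclic indices, signed if $E_\infty$ is available.
\end{enumerate}
Let $f\neq0$ be an available function of $d$ variables, and let $R$ be basic. Up to a Clifford map, $(1+R)f$ is the tensor product of $\delta_0$ with an available function of $d-1$ variables. If the kind of $R$ is signed, the same holds for $(1-R)f$. Call $\sum_xf(x)$ the \emph{mass} of $f$.

\emph{If the first kind is not signed, then $f$ has nonzero mass.} Otherwise, sum out variables for as long as the result is nonzero. We reach a multiple of $(-1)^{x_1+\dots+x_l}$ with $l\ge1$. In (b), setting variables to $0$ gives $u_{-1}$. In (c), identifying variables gives $E_{-1}$ or $u_{-1}$, and $u_{-1}\ot u_{-1}=E_{-1}$.

\emph{If the second kind is not signed, then $f(0)\neq0$.} Otherwise, for as long as the result is nonzero, set variables to $0$ in (b), or identify adjacent variables in (c). We reach a function supported on the all-ones string in (b), or on the two alternating strings in (c). Summing out variables then gives $u_\infty$ or, after passing to the $0/1$ pattern, $E_\infty$.

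We argue by induction on $d$, in four cases.

\smallskip
\emph{Case 1: both kinds are signed.} We may assume $d\ge3$. Conjugate two anticommuting basic operators to $Z_1,X_1$. Let $f_0,f_1$ be the restrictions of the transformed function to $x_1=0,1$. By induction, $f_0$, $f_1$ and $f_0\pm f_1$ are affine. If $f_0=0$ we are done. Otherwise a Clifford map on the other variables, and a scaling, make $f_0=\delta_0$.

The support of $f_1$ now has at most one nonzero point. Indeed, if $f_1(0)=0$, the supports of $f_1$ and $f_1+\delta_0$ differ in size by one. If $f_1(0)\ne0$ and the support has at least four points, then $|f_1(0)+1|=|f_1(0)-1|=|f_1(0)|$, which is impossible. Consequently $f$ is fixed by $d-2$ independent Pauli operators.

Up to scalars, no Pauli operator other than $1$, and $X_1\cdots X_d$ in (c), commutes with all basic operators. So unless we are in (c) with $d=3$, some Pauli operator $S$ fixes $f$ and anticommutes with a basic operator $R$. Then $2f=(1+S)(1+R)f$ is affine.

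In (c) with $d=3$, it suffices to show that $g_{jl}=f(j,0,l)$ is affine. The three identifications, with both signs, show that any two values of $g$ form an affine unary function. So we may assume that its nonzero values are fourth roots of unity. Summing out $x_1$ shows that $(g_{00}\pm g_{10},\,g_{01}\pm g_{11})$ is affine for both signs. If $g$ has exactly one zero, then for some sign these entries have moduli $1$ and $\sqrt2$, or $1$ and $2$. If $g$ has no zero and $g_{00}g_{11}/g_{01}g_{10}=\pm i$, then for some sign they have moduli $\sqrt2$ and $2$. Both are impossible, and in all other cases $g$ is affine.

\smallskip
In the remaining cases we are in (b) or (c). Call a function \emph{flat} if it is a multiple of the indicator function of an affine subspace. Define functions of $x_2,\dots,x_d$ by $f_j=f(j,x_2,\dots,x_d)$ in (b), and by $f_j=f(x_2+j,x_2,\dots,x_d)$ in (c). Then $f_0$ and $f_0+f_1$ are available, and so is $f_1$ if the second kind is signed.

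Suppose the first kind is not signed. Then every available function in (c) is even. The masses of $f_0,f_1$ are the entries of an available unary function in (b), or of a multiple of an available coupling in (c). Its parameter is not $-1$ or $\pm i$, so
\begin{equation}\label{mass}
\text{the masses of $f_0$ and $f_1$ are equal, or one of them is zero.}
\end{equation}

\emph{Case 2: only the second kind is signed.} We show that $f$ is flat. This is clear for $d=1$. By induction $f_0,f_1,f_0+f_1$ are flat, and we may assume $f_0,f_1\neq0$. By \eqref{mass}, after scaling they are positive on their supports and have equal mass. Their sum is flat. So either $f_0=f_1$, or they take the same value on two complementary hyperplanes of an affine subspace. In both cases $f$ is flat.

\emph{Case 3: only the first kind is signed.} We show that $\hat f$ is flat, which implies that $f$ is affine. This is clear for $d=1$. Put $g_j=\hat f(j,y_2,\dots,y_d)$ in (b), and $g_j=\hat f(j,y_2+j,y_3,\dots,y_d)$ in (c). Then $g_0$, $g_1$ and $g_0+g_1$ are transforms of available functions of $d-1$ variables, so they are flat.

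The masses of $g_0,g_1$ are proportional to $f(0)\pm f(e_1)$, where $e_1=(1,0,\dots,0)$. Let $t=f(e_1)/f(0)$. In (b), $u_t$ is available. In (c), $E_t$ is available: identify $x_2,\dots,x_d$, and if $f$ is odd, multiply by $u_{-1}$, which is obtained by identifying all the variables of $f$. Since $E_{\pm i}^2$ is a multiple of $E_\infty$, we get $t\in\{0,\pm1\}$ in both situations. So $g_0,g_1$ satisfy \eqref{mass}, and the argument of Case 2 applies to them.

\emph{Case 4: neither kind is signed.} We show that $f$ is flat. This is clear for $d=1$, and also for $d=2$ in (c), where $f$ is a multiple of $E_0$ or $E_1$. Scale so that $f(0)=1$. By induction, nonzero available functions of fewer variables are multiples of indicator functions of linear subspaces. Setting a variable to $0$ in (b), or identifying adjacent variables, shows that $f$ takes only the values $0$ and $1$. The only possible exceptions are the two alternating strings $w,\bar w$ in (c). Thus
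\[
f_0=\chi_L,\qquad f_0+f_1=\lambda\chi_{L'},\qquad \lambda=1+f(e_1)\in\{1,2\},
\]
for linear subspaces $L,L'$.

If $L\subset L'$, then \eqref{mass} gives $\lambda|L'|\in\{|L|,2|L|\}$. So $f_1$ is $0$, $\chi_L$, or $\chi_{L'\setminus L}$ with $L$ a hyperplane of $L'$. In each case $f$ is flat.

Otherwise $f_1=-1$ on $L\setminus L'$. So we are in (c), $d\ge4$ is even, and $f(w)=-1$. Moreover $|L\setminus L'|\le2$, whence $|L|\le4$. Summing out $x_j$ gives a function with nonnegative values, so $f(w+e_j)=1$ for every $j$. But $0$, $w+e_1$, $w+e_2$ and their complements are six distinct strings with $x_1=x_2$. This gives $|L|\geq6$, a contradiction.
\end{proof}

\section{Appendix: Spinors and density}\label{spin}

It remains to pass from couplings to all even functions. The reduction to four variables below is close to arguments in \cite{Heb,ST}.

\begin{lemma}\label{univ}
If every binary function is available, then every function is available.
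\end{lemma}

\begin{proof}
We may apply any unitary matrix to one variable, and multiply by $(-1)^{x_jx_{j+1}}$. These operations generate the unitary group of $\BC^{2^d}$ \cite{Bar}, which is transitive on nonzero vectors up to scale. The constant function is available.
\end{proof}

Identify a function $f$ of $d$ variables with the element $\sum_y\hat f(y)\,\theta_1^{y_1}\cdots\theta_d^{y_d}$ of the exterior algebra on $\theta_1,\dots,\theta_d$. Even and odd functions become elements of even and odd degree. Summing out $x_j$ sets $\theta_j=0$. We use the following standard facts \cite{Che,CG,JM,LMN}.
\begin{itemize}
\item Up to scalars, the invertible operators $\alpha+\beta X_j$ and $\alpha+\beta Z_jZ_{j+1}$, the latter for $j<d$, generate the action of $Spin_{2d}(\BC)$. It is irreducible on the even part and on the odd part.
\item This group contains multiplication by $\exp(\sum z_{jl}\theta_j\theta_l)$ and the operators $\exp(\sum z_{jl}\partial_j\partial_l)$. Up to scalars it contains the rescalings of the $\theta_j$.
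\item $\cM$ is the cone of pure spinors. It is preserved by the group and by $Z_1$. Its elements with constant term $1$ are the vectors of sub-Pfaffians $\exp(\sum z_{jl}\theta_j\theta_l)$.
\end{itemize}

\begin{proposition}\label{spinprop}
If every coupling is available and $\cF\not\subset\cM$, then every even function is available.
\end{proposition}

\begin{proof}
The generators above are realized by couplings, so the spin group preserves availability. Take $f\in\cF\setminus\cM$.

Suppose $f$ is neither even nor odd. By irreducibility, a general translate of $f$ has nonzero coefficients at both $1$ and $\theta_1$. Setting $\theta_2=\dots=\theta_d=0$ gives some $u_s$ with $s\ne\pm1$. Applying couplings to it, and passing to the closure, gives all unary functions. Couplings multiplied by a unary function in each variable are dense among $2\times2$ matrices. So Lemma \ref{univ} applies.

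If $f$ is odd, the same argument gives $u_{-1}$, and we replace $f$ by $Z_1f$. So we may assume that $f$ is even. After a translation and a scaling, its constant term is $1$. Multiplying by the exponential of the negative of its quadratic part gives
\[
1+(\text{terms of degree at least }4).
\]
These terms do not all vanish, since $f\notin\cM$. Choose a monomial $\theta_I$ of least degree among them, and set the variables outside $I$ to zero. This gives $1+c\,\theta_I$ with $c\neq0$. If $|I|>4$, choose $j,l\in I$, apply $\exp(\partial_j\partial_l)$, and set $\theta_j=\theta_l=0$. This lowers $|I|$ by two. After repeating this step and rescaling, we find that $1+\theta_1\theta_2\theta_3\theta_4$ is available.

The same normalization shows that every even function of four variables outside $\cM$ is, up to a scalar, a translate of this element. Such functions are dense. So all even functions of at most four variables are available. One of them is the crossing, which imposes $x_1=x_3$ and $x_2=x_4$. Hence gadgets need no longer be planar.

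Now distinguish one variable $x_0$ and put $y_j=x_j+x_0$. The even functions of $x_0,\dots,x_d$ are exactly the functions of $y_1,\dots,y_d$. Every binary function of the $y_j$ is an even function of three of the $x_j$, and so it is available. The argument of Lemma \ref{univ}, applied to the variables $y_j$, finishes the proof.
\end{proof}

\end{document}
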